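# Polarization projectors for the wave equation of a charged vector boson: Coulomb fields and the field of a rotating source

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetry operator is constructed for the wave equation of a charged vector boson with gyromagnetic ratio 2. It separates the equation in the Kerr–Newman field of a rotating source with electric and magnetic charge. The separated solutions are shown to be complete at real frequencies, apart from one frequency for each azimuthal number. For a static source with electric, magnetic and scalar Coulomb charges, the bound states of all three polarizations are found exactly.

## 1. Introduction

Grushevskaya and Gurskii [1] described a charged vector boson by the Klein–Gordon operator with equal vector and scalar Coulomb potentials, and extracted an approximate fine structure. That operator does not couple the spin to the field. The equation of the W boson does, and Corben and Schwinger solved it in a pure Coulomb field [2,3]. For a rotating source, separation of variables is known for a *neutral* boson [4,5,6], and it has been asked whether it yields all solutions [6,7].

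Our aim is to build projectors onto the polarizations of the *charged* boson. We use them to separate the equation completely for a rotating source, and to solve it to all orders for the general static Coulomb source.

## 2. Projection along gradients

We use the signature $(-+++)$, put $\hbar=c=1$, and absorb the charge into $D_a=\nabla_a-iA_a$. The field $F=dA$ is source-free in the region considered. The wave equation with mass $m>0$ is

$$(PW)_a\equiv D^b(D_bW_a-D_aW_b)-iF_{ab}W^b=m^2W_a .\tag{1}$$

Two-index tensors act as matrices, for example $(FW)_a=F_{ab}W^b$. Commuting derivatives gives $PW=LW-D(D\cdot W)$, where $L=D^2-\mathrm{Ric}-2iF$.

The relations $[D_a,D_b]Z=-iF_{ab}Z$ and $\nabla^aF_{ab}=0$ imply $PDZ=0$ for every scalar $Z$, and $D\cdot PW=0$. Equivalently,

$$LDZ=DD^2Z,\qquad D\cdot LW=D^2(D\cdot W).\tag{2}$$

Hence no nonzero gradient solves (1), and (1) is equivalent to

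$$LW=m^2W,\qquad D\cdot W=0.\tag{3}$$

Suppose that there are a two-form $h$ and a Killing vector $\xi$ with

$$\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad Fh=hF.\tag{4}$$

The symmetric part of the Ricci identity for $\nabla^c\nabla_ah_{cb}$ shows that $h$ also commutes with $\mathrm{Ric}$. Moreover,

$$\nabla^2h_{ab}=2\nabla_a\xi_b,\qquad \nabla^ch_{ab}D_cW^b=\xi_bD_aW^b-\xi_aD\cdot W .$$

The Leibniz rule therefore gives, for every $W$,

$$L(hW)=hLW+2D(\xi\cdot W)-2\xi\,D\cdot W.\tag{5}$$

Let us define

$$KW=hW-DZ[W],\qquad m^2Z[W]=D\cdot(hW)-2\,\xi\cdot W ,\tag{6}$$

and prove that $K$ maps solutions to solutions. If $W$ solves (3), then (5) reads $(L-m^2)hW=2D(\xi\cdot W)$. Its divergence is $(D^2-m^2)D\cdot(hW)=2D^2(\xi\cdot W)$. Thus $Z=Z[W]$ obeys

$$(D^2-m^2)Z=2\,\xi\cdot W.\tag{7}$$

Now (2) and (7) give $(L-m^2)KW=0$, while (6) and (7) give $D\cdot KW=0$.

Conversely, let $W$ and $Z$ satisfy $(h-\lambda)W=DZ$, $D\cdot W=0$ and (7), with $\lambda$ constant. Then (2) and (5) yield $(h-\lambda)(L-m^2)W=0$. Wherever $h-\lambda$ is invertible, $W$ is therefore a solution. It has $Z[W]=Z$ and $KW=\lambda W$.

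**Result 1.** *Under conditions (4), in any dimension, $K$ is a symmetry of (1). The field $KW$ is the unique solution that differs from $hW$ by a gradient.*

## 3. Separation in the field of a rotating source

Put $\Sigma=r^2+y^2$, $\vartheta_1=d\tau+y^2d\psi$ and $\vartheta_2=d\tau-r^2d\psi$. Consider

$$ds^2=-\frac X\Sigma\vartheta_1^2+\frac Y\Sigma\vartheta_2^2+\Sigma\Big(\frac{dr^2}X+\frac{dy^2}Y\Big),\qquad A=\frac{\alpha r\,\vartheta_1+qy\,\vartheta_2}\Sigma ,\tag{8}$$

with arbitrary $X(r)$ and $Y(y)$. The constants $\alpha$ and $q$ are the electric and magnetic couplings. The Kerr–Newman field has

$$X=r^2-2M_0r+a^2+Q^2,\quad Y=a^2-y^2,\quad y=a\cos\theta,\quad \tau=t-a\phi,\quad \psi=\phi/a .$$

It is known [8] that for all $X$ and $Y$ the first condition in (4) holds with

$$h=-r\,dr\wedge\vartheta_1+y\,dy\wedge\vartheta_2,\qquad \xi=\partial_\tau .$$

Differentiating $A$ gives $F=U_r\,dr\wedge\vartheta_1+U_y\,dy\wedge\vartheta_2$, where $U=\mathrm{Re}\,\frac{\alpha+iq}{r+iy}$. So $F$ commutes with $h$. Up to sign, $*F$ has the same form with $U$ replaced by its harmonic conjugate, so $F$ is source-free. Result 1 applies.

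Let all fields contain the factor $e^{-iE\tau+i\kappa\psi}$, and let $z(r,y)$ be the amplitude of $Z$. On scalars, the covariant derivatives along $e_1=r^2\partial_\tau+\partial_\psi$ and $e_2=y^2\partial_\tau-\partial_\psi$ become $-iu$ and $-iv$, where

$$u=Er^2+\alpha r-\kappa,\qquad v=Ey^2+qy+\kappa .$$

The charges cancel from the combinations

$$ru'-u=Er^2+\kappa,\qquad yv'-v=Ey^2-\kappa .\tag{9}$$

We describe $W$ by $(w_r,W_1,w_y,W_2)=(XW_r,\,W(e_1),\,YW_y,\,W(e_2))$. Then

$$hW=(rW_1,\ rw_r,\ yW_2,\ -yw_y),\qquad DZ=(Xz_r,\ -iuz,\ Yz_y,\ -ivz),$$

$$\Sigma\,\xi\cdot W=W_1+W_2,\qquad \Sigma\,D\cdot W=\delta_1W+\delta_2W ,$$

$$\delta_1W=\partial_rw_r+\frac{iu}XW_1,\qquad \delta_2W=\partial_yw_y-\frac{iv}YW_2 .$$

Let us compute $Z[KW]$ for a solution, for which $\delta_2W=-\delta_1W$. The two terms of $KW$ contribute

$$\Sigma\,[D\cdot(h^2W)-2\xi\cdot hW]=r^2\delta_1W-y^2\delta_2W=\Sigma\,\delta_1W,$$

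$$\Sigma\,[-D\cdot(hDZ)+2\xi\cdot DZ]=i(ru'-u+yv'-v)z=iE\Sigma z .$$

Thus $K$ acts on two overlapping triples of components:

$$w_r[KW]=rW_1-Xz_r,\quad W_1[KW]=rw_r+iuz,\quad m^2z[KW]=iEz+\delta_1W;\tag{10}$$

$$w_y[KW]=yW_2-Yz_y,\quad W_2[KW]=-yw_y+ivz,\quad m^2z[KW]=iEz-\delta_2W.\tag{11}$$

The first action involves only $r$, and the second only $y$.

Now let $KW=i\nu W$, and put $\rho_1=r^2+\nu^2$, $\rho_2=y^2-\nu^2$. The first two relations in each of (10) and (11) give

$$\begin{aligned}\rho_1W_1&=rXz_r+\nu uz,&\rho_1w_r&=i(\nu Xz_r-ruz),\\ \rho_2W_2&=yYz_y-\nu vz,&\rho_2w_y&=-i(\nu Yz_y-yvz).\end{aligned}\tag{12}$$

Introduce $c=\kappa-E\nu^2$ and the operators

$$\mathcal Rz=(Xz_r)_r+\frac{u^2}Xz-\frac2{\rho_1}(rXz_r+\nu uz),\qquad \mathcal Sz=(Yz_y)_y-\frac{v^2}Yz-\frac2{\rho_2}(yYz_y-\nu vz).$$

By (9),

$$\Big(\frac{ru}{\rho_1}\Big)'=E+\frac c{\rho_1}+\frac{2\nu^2u}{\rho_1^2},\qquad \Big(\frac{yv}{\rho_2}\Big)'=E-\frac c{\rho_2}-\frac{2\nu^2v}{\rho_2^2}.$$

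Hence every field of the form (12) satisfies

$$\delta_1W=i\Big(\frac{\nu\mathcal R-c}{\rho_1}-E\Big)z,\qquad \delta_2W=-i\Big(\frac{\nu\mathcal S+c}{\rho_2}-E\Big)z.\tag{13}$$

For $\nu\ne0$ the last relations in (10) and (11) become

$$\mathcal Rz=\Big(m^2\rho_1+\frac c\nu\Big)z,\qquad \mathcal Sz=\Big(m^2\rho_2-\frac c\nu\Big)z.\tag{14}$$

Conversely, (13) and (14) give $D\cdot W=0$. Since $\rho_1+\rho_2=\Sigma$, the sum of the equations (14) is (7). So the converse statement of Section 2 applies.

**Result 2.** *Let $\nu\neq0$. Where $\rho_1\rho_2\ne0$, the solutions of (1) in the field (8) with $KW=i\nu W$ are exactly the fields (12) whose amplitude obeys the two ordinary differential equations (14). In particular, $z$ is a finite sum of products $R(r)S(y)$.*

## 4. Completeness of the separated solutions

Take $Y=a^2-y^2$ with $a>0$, an integer $2q$, and an interval of $r>0$ on which $X>0$. Consider smooth solutions proportional to $e^{-iEt+ij_z\phi}$ with real $E$. Then $\kappa=a(j_z-aE)$, and we assume $\kappa\neq0$.

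The metric $dy^2/Y+Yd\psi^2$ is that of the unit sphere. On the monopole bundle over it, take the smooth unitary connection

$$\mathcal D_\theta=\partial_\theta,\qquad \mathcal D_\phi=\partial_\phi+iq\cos\theta-iaE\sin^2\theta .$$

On our modes $\mathcal D_\psi=iv$. The one-form

$$V=W_ydy-W_2d\psi=W_\theta d\theta+(W_\phi+a\sin^2\theta\,W_t)\,d\phi$$

is smooth on the sphere, and $\mathcal D\cdot V=\delta_2W$. For the pair $\Psi[W]=(z,V)$, relations (11) say that $\Psi[KW]=\mathcal K\Psi[W]$, where

$$\mathcal K(z,V)=\big(m^{-2}(iEz-\mathcal D\cdot V),\ \ yJV-\mathcal Dz\big)\tag{15}$$

and $J$ is rotation by a right angle. This operator does not depend on $r$. At $E=q=0$ it is Laplace's tidal operator, whose eigenfunctions are known to be complete [9]. We give a proof for (15).

The operator $\mathcal K$ is formally skew for the norm $\int(m^2|z|^2+|V|^2)$. It is of first order on a closed manifold, so its closure is skew-adjoint.

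Let us show that its essential spectrum contains no $\lambda\neq0$. Otherwise there are unit vectors $(z_n,V_n)$ that tend weakly to zero, with $(\mathcal K-\lambda)(z_n,V_n)\to0$.

- The second component shows that $\mathcal Dz_n$ is bounded. By Rellich's theorem, $z_n\to0$ in $L^2$.
- The first component then gives $\mathcal D\cdot V_n\to0$ in $L^2$.
- We have $\operatorname{curl}(yJV)=\pm(y\,\mathcal D\cdot V+\nabla y\cdot V)$, and $\operatorname{curl}\mathcal Dz$ is a smooth multiple of $z$. Also $V_n\to0$ in $H^{-1}$, by compactness. The curl of the second component therefore gives $\operatorname{curl}V_n\to0$ in $H^{-1}$.

The elliptic estimate

$$\|V\|_{L^2}\le C\big(\|\mathcal D\cdot V\|_{H^{-1}}+\|\operatorname{curl}V\|_{H^{-1}}+\|V\|_{H^{-1}}\big)$$

now gives $V_n\to0$, a contradiction. The same relations, applied repeatedly, show that eigenvectors with $\lambda\ne0$ are smooth.

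For $\lambda=0$, the first two relations in (11) give $W_2=Yz_y/y$ and $w_y=ivz/y$. The third then gives $\kappa z=0$, so the kernel is trivial.

Consequently, the sector with the given $j_z$ has an orthonormal basis of smooth eigenvectors $\Psi_n=(S_n,V_n)$. Their eigenvalues are $i\nu_n$, with $\nu_n$ real and nonzero. Each $S_n$ solves the angular equation (14), and $V_n$ is given by (12).

For any solution $W$, put $R_n(r)=\langle\Psi_n,\Psi[W]\rangle$. Let us prove that $R_n$ solves the radial equation.

Read the symbol $\nu$ as the operation that replaces $W$ by $-iKW$ in a component. It commutes with $r$ and $\partial_r$. With this reading, (10) gives the first line of (12) for *every* solution. Multiply the last relation in (10) by $\rho_1^2$ and repeat the computation of (13). This gives

$$\mathcal P(\nu)z=0,\qquad \mathcal P(\nu)=\nu\rho_1(\mathcal R-m^2\rho_1)-\rho_1(\kappa-E\nu^2),\tag{16}$$

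where $\mathcal P$ is a polynomial in $\nu$ whose coefficients are operators in $r$ alone.

Put $\Phi=\mathcal P(-i\mathcal K)\Psi[W]$. Applying (16) to $K^pW$ shows that the scalar component of $\mathcal K^p\Phi$ vanishes for every $p\ge0$. Thus $\Phi=(0,V')$, with $\mathcal D\cdot V'=0$ from $p=1$ and $\mathcal D\cdot(y^2V')=0$ from $p=3$. These equations force $V'_y=0$ and then $vV'_\psi=0$. Hence $\Phi=0$. Pairing with $\Psi_n$ gives $\mathcal P(\nu_n)R_n=0$, which is the radial equation (14).

By Result 2, the product $R_nS_n$ defines a solution $W^{(n)}$ with $\Psi[W^{(n)}]=R_n\Psi_n$. It is smooth because $\Psi_n$ is smooth and $\rho_1>0$.

Since $\Psi[W]$ is smooth, the series $\sum R_n\Psi_n$ converges to it in $L^2$, and still does so after any powers of $\mathcal K$ and $\partial_r$ are applied. This also recovers the two remaining components. Indeed, by (10) and (12), the identities

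$$2rw_r=\partial_r(\rho_1w_r)-\rho_1\partial_rw_r,\qquad rW_1=i\nu w_r+Xz_r$$

express $w_r$ and $W_1$ as polynomials in $\nu$ and $\partial_r$ acting on $z$.

**Result 3.** *For real $E\neq j_z/a$, every smooth solution with quantum numbers $(E,j_z)$ is a sum $W=\sum_nW^{(n)}$ of smooth separated solutions with real $\nu_n\ne0$. The sum converges in $L^2$ on every sphere $r=\mathrm{const}$.*

## 5. Reduction of the wave equation in a Coulomb field

Now take flat space, with $A$ equal to $\alpha\,dt/r$ plus a monopole potential of strength $q$. As in [1], add a scalar potential by replacing $m$ in (1) with $M=m-\sigma/r$. We assume $\alpha,\sigma\ge0$, $\alpha+\sigma>0$ and $0<E<m$. For total angular momentum $j$, put

$$\varepsilon=E+\frac\alpha r,\quad k=\sqrt{m^2-E^2},\quad \eta=\alpha E+\sigma m,\quad \mu=\alpha m+\sigma E,$$

$$\beta=\alpha^2-\sigma^2,\qquad \ell=j(j+1)-q^2,\qquad \gamma=\sqrt{(j+\tfrac12)^2-q^2-\beta}.$$

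Then $\eta,\mu>0$ and $\mu^2=\eta^2+\beta k^2$. We treat those $j$ for which $\gamma^2>0$. The scalar radial operator is

$$\mathcal H=\partial_r^2+\varepsilon^2-M^2-\frac\ell{r^2}=\partial_r^2-k^2+\frac{2\eta}r-\frac{\gamma^2-1/4}{r^2}.\tag{17}$$

The monopole harmonics [10] exist for $j\ge|q|$ and obey $\mathcal D^2\mathcal Y=-\ell\mathcal Y$, with $\mathcal D$ taken at $a=0$. The circular components of a tangential one-form have charges $q\pm1$. On them the Laplacian equals $(q\pm1)^2-j(j+1)$, for $j\ge|q\pm1|$. The curvature and spin terms add $-1\mp2q$, so the operator $L$ of the sphere equals $-\ell$ on both.

Remove the gradient $\mathcal D\mathcal Y$, which is nonzero when $\ell>0$. For each $(j,j_z)$ with $j\ge|q|+1$ or $j=|q|-1\ge0$, one divergence-free harmonic $T$ remains. For $W=f(r)Te^{-iEt}$ the wave equation is $\mathcal Hf=0$.

The other fields can be written as

$$W=(f_t\,dt+f_r\,dr)\,\mathcal Ye^{-iEt}+D\Big(\frac{if_s}M\mathcal Ye^{-iEt}\Big).\tag{18}$$

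The pole at $M=0$ lies only in the gradient term, and we work with the amplitudes $f_t,f_r,f_s$. Since $PD=0$, the angular, time and radial components of $PW=M^2W$ are

$$f_r'=-i(\varepsilon f_t+Mf_s),$$

$$r^{-2}\big(r^2(f_t'+i\varepsilon f_r)\big)'-\frac{\ell f_t}{r^2}+i\varepsilon'f_r=M^2f_t+\varepsilon Mf_s,$$

$$\Big(\varepsilon^2-M^2-\frac\ell{r^2}\Big)f_r=i(\varepsilon f_t'-\varepsilon'f_t+Mf_s'-M'f_s).$$

For $\ell>0$ this is a first-order system for $(f_t,f_t',f_r,f_s)$, so it has four independent solutions. The first equation reduces the other two to

$$\mathcal H(rf_t)=-2iEf_r,\qquad \mathcal Hf_r=\frac{2i}{r^2}(\alpha f_t-\sigma f_s).\tag{19}$$

Let $\omega\ne0$ be a root of

$$\mu^2\omega^2-\eta\omega=\ell,\tag{20}$$

and put $g=\eta\omega/r-1/\omega$. Let us prove that a solution is given by

$$f_t=i\Big(\frac{\alpha\chi}r-E\zeta\Big),\qquad f_s=i\Big(\frac{\sigma\chi}r+m\zeta\Big),\qquad f_r=\frac{\chi+\zeta}\omega,\tag{21}$$

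whenever

$$\chi'=g\chi+\Big(\omega k^2-\frac1\omega\Big)\zeta,\qquad \zeta'=-g\zeta+\Big(\frac1\omega+\frac{\beta\omega}{r^2}\Big)\chi .\tag{22}$$

Adding the equations (22) gives

$$f_r'=\Big(\frac\eta r+\frac\beta{r^2}\Big)\chi+\Big(k^2-\frac\eta r\Big)\zeta ,\tag{23}$$

which is the angular equation. Differentiating (22) and using (20), we get

$$\mathcal H\chi=0,\qquad \mathcal H\zeta=\frac{2\omega}{r^2}\Big(\eta\zeta-\frac{\beta\chi}r\Big),\qquad \mathcal H(r\zeta)=r\mathcal H\zeta+2\zeta'=2f_r .$$

These relations give both equations (19).

For $\ell>0$, equation (20) has two roots $\omega_-<0<\omega_+$. Since $\mu\ne0$, the amplitudes $f_t,f_s$ determine $\chi,\zeta$. In both families,

$$\begin{pmatrix}\chi'+f_r\\ \zeta'-f_r\end{pmatrix}=\omega\begin{pmatrix}\eta/r&k^2\\ \beta/r^2&-\eta/r\end{pmatrix}\begin{pmatrix}\chi\\ \zeta\end{pmatrix},$$

and the matrix has determinant $-\mu^2/r^2$. Inverting it defines one differential operator $\Omega$ that equals $\omega_\pm$ on the two families. The families are therefore independent, and they span all four solutions. Their projectors are

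$$\Pi_\pm=\frac{\Omega-\omega_\mp}{\omega_\pm-\omega_\mp}.$$

The coefficients are rational in $r$, so these projectors preserve exponential decay.

For $j=q=0$ there is no angular equation, and the solution space of (1) has dimension two. It is filled by the family $\omega_+=\eta/\mu^2$. Indeed, the amplitude of $W_t$ is $i\mu(\chi+\zeta)/(Mr)$, and by (23) it vanishes identically only if $\chi=\zeta=0$.

For $\sigma=0$ and $h=-r\,dr\wedge dt$, formulas (18), (21) and (22) show that $hW-i\alpha\omega W$ is a gradient. By Result 1, the three families are then the eigenspaces of $K$, with eigenvalues $i\alpha\omega_\pm$ and $0$.

## 6. Exact spectrum

In the variables $(\chi/r,\zeta)$, the system (22) has a regular singular point at $r=0$, with exponents $-\frac12\pm\gamma$. As is customary [2], we keep the solution with the larger exponent in each family. A bound state must also decay at infinity.

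Put $N=\eta/k$. The regular solution of $\mathcal H\chi=0$ decays exactly when

$$N=n_r+\gamma+\tfrac12\tag{24}$$

with $n_r=0,1,2,\dots$ This settles the family $T$. It also settles the other two when $\omega^2k^2\neq1$, because (22) then expresses $\zeta$ through $\chi$. Two cases remain.

If $\omega=-1/k$, then (20) means $N=\gamma-\frac12$. The regular solution is $\chi=0$, $\zeta=r^Ne^{-kr}$, and it decays. The family $\omega_-$ thus gains the level $n_r=-1$.

If $\omega=1/k$, then (20) means $N=\frac12\pm\gamma$. For the lower sign, the regular solution is $\chi=0$, $\zeta=r^{-N}e^{kr}$, which grows. For the upper sign it has $\chi=r^Ne^{-kr}$, and (22) gives

$$\lim_{r\to\infty}\chi\zeta=\int_0^\infty\Big(k+\frac\beta{kr^2}\Big)\chi^2dr=\frac{\Gamma(2N-1)}{k\,(2k)^{2N-1}}\Big(\ell+\frac N2\Big)>0 .$$

So $\zeta$ grows, and the family $\omega_+$ loses the level $n_r=0$.

Finally, $\eta/k$ increases from $\sigma$ to $\infty$ as $E$ runs from $0$ to $m$. Solving $\eta=Nk$ for $E$ gives the spectrum.

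**Result 4.** *For each $j$ with $\gamma^2>0$, the bound states with $0<E<m$ have exactly the energies*

$$E=m\,\frac{N\sqrt{N^2+\alpha^2-\sigma^2}-\alpha\sigma}{N^2+\alpha^2},\qquad N=n_r+\tfrac12+\sqrt{(j+\tfrac12)^2-q^2-\alpha^2+\sigma^2}>\sigma .\tag{25}$$

*There is one multiplet of $2j+1$ states for each of the following entries.*

| Family | Angular momentum | Radial number |
|---|---|---|
| $\omega_-$ | $j\ge\lvert q\rvert$, except $j=0$ | $n_r\ge-1$ |
| $T$ | $j\ge\lvert q\rvert+1$, or $j=\lvert q\rvert-1\ge0$ | $n_r\ge0$ |
| $\omega_+$ | $j\ge\lvert q\rvert$ | $n_r\ge1$ |

## 7. Fine structure and degeneracy of the levels

For $\sigma=q=0$, formula (25) is the Sommerfeld formula of [2]. With $n=n_r+j+1$ and $d=j+\frac12$,

$$\frac Em=1-\frac{\alpha^2}{2n^2}-\frac{\alpha^4}{8n^3}\Big(\frac4d-\frac3n\Big)-\alpha^6\Big(\frac1{8n^3d^3}+\frac3{8n^4d^2}-\frac3{4n^5d}+\frac5{16n^6}\Big)+\dots$$

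The expansion in [1] has second- and fourth-order terms of this form. Its sixth-order term is different.

The fine structure disappears exactly when $\sigma^2=\alpha^2+q^2$. Then $\gamma=j+\frac12$ and $N=n_r+j+1$. For $q\ne0$, the rows of the table contribute the following numbers of states to a level $N>\sigma$:

$$(N+1)^2-q^2,\qquad N^2-(|q|+1)^2+2|q|-1,\qquad (N-1)^2-q^2 .$$

For $q=0$ they contribute $(N+1)^2-1$, $N^2-1$ and $(N-1)^2$. In both cases the total is

$$3(N^2-q^2).$$

This is three times the multiplicity of the charge–monopole Kepler problem [11], whose levels form a representation of SO(4,2). The potentials of [1] are the case $q=0$, $\sigma=\alpha$. There the spin-1 equation has $E=m(N^2-\alpha^2)/(N^2+\alpha^2)$, with multiplicity $3N^2$.

## 8. Conclusions

The wave equation of a charged vector boson has been separated in the Kerr–Newman field, with a completeness theorem, and solved exactly for a static source with three independent Coulomb charges.

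The form (12) is the ansatz of Lunin and of Frolov, Krtouš, Kubizňák and Santos [4]. At $\alpha=q=0$, equations (14) reduce to the known neutral equations [5,6]. Dias and Santos [12] recently gave a symmetry operator of the type (6) for the neutral massive spin-2 field on Kerr spacetime (see also [13]), and no novelty is claimed for this construction in the neutral case. To our knowledge, the operator, the separation and the completeness theorem are new for a charged boson. Result 3 also covers the neutral boson, and so answers the question of [6,7] at real nonexceptional frequencies.

Special static sources have been studied before. The pure Coulomb field is treated in [2,3] and the pure monopole in [14]. A point charge with a Higgs potential is treated in [15]. The spectrum at $\sigma=\alpha$, $q=0$ appears in supersymmetric Yang–Mills theory [16]. Result 4 allows arbitrary $q$ and arbitrary attractive $\alpha$ and $\sigma$, and gives the wave functions of all polarizations.

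The boson is treated throughout as a test field. Completeness is not proved at $E=j_z/a$ or at complex $E$. Channels with $\gamma^2\le0$ require a model of the source. The divergence of the charge integral at $j=q=\sigma=0$ [2,3] is not removed.
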